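\documentclass{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title[The B\"okstedt--Madsen map and sublevel sets]{The B\"okstedt--Madsen map and sublevel sets of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\simp}{simp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\tot}{tot}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
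\newcommand{\cob}{\mathcal{C}_{d}}
\newcommand{\cobd}{\mathcal{C}_{d,\partial}}
\newcommand{\mto}{\mathrm{MTO}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(}\theenumi\textup{)}}

\begin{document}

\begin{abstract}
Raptis and Steimle proved that the B\"okstedt--Madsen map from the cobordism category to $A$-theory extends the parametrized $A$-theory Euler characteristic, and that it factors through the unit map $Q(BO(d)_+)\to A(BO(d))$. We give a simpler proof of both results. It does not use the theorems of Galatius--Madsen--Tillmann--Weiss and Genauer on the homotopy types of cobordism categories. The factorization is deduced instead from Sard's theorem and the convexity of the set of functions with a given $1$-jet.
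\end{abstract}

\maketitle

\section{Introduction}

A bundle of compact smooth $d$-manifolds over a space $B$ has an Euler characteristic with values in Waldhausen's algebraic $K$-theory of spaces. Labelling the fibers by their tangent bundles turns it into a map $\chi^{DWW}\colon B\to A(BO(d))$. Dwyer, Weiss and Williams \cite{DWW}, who introduced this invariant, showed that it is the Becker--Gottlieb transfer followed by the unit map $\eta\colon Q(BO(d)_+)\to A(BO(d))$.

B\"okstedt and Madsen \cite{BM} constructed a map $\tau\colon\Omega B\cob\to A(BO(d))$ on the cobordism category of \cite{GMTW}, by regarding a chain of cobordisms as a filtered space. Raptis and Steimle \cite{RS14} extended it to a map $\tilde\tau$ on Genauer's category $\cobd$ of manifolds with boundary \cite{Genauer}, and proved the following two statements.
\begin{enumerate}
\item[(1)] For every compact $d$-manifold $M$, the restriction of $\tilde\tau$ along the canonical map $i_M\colon B\Diff(M)\to\Omega B\cobd$ is homotopic to $\chi^{DWW}$.
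\item[(2)] The map $\tilde\tau$ is homotopic to $\eta\circ\tilde\alpha$, where $\tilde\alpha\colon\Omega B\cobd\to Q(BO(d)_+)$ is the Pontryagin--Thom map.
\end{enumerate}
Their proof of (1) uses bivariant $A$-theory and compares a coassembly map with a scanning map. For (2) they invoke Genauer's theorem that $\tilde\alpha$ is a weak equivalence, and then restrict to configurations of disks by means of Segal's theorem on configuration spaces. Their later and shorter argument \cite{RS17} replaces configuration spaces by a $\Gamma$-space structure and a mapping property of bivariant theories. It too rests on Genauer's theorem, whose proof adapts the $h$-principle argument of \cite{GMTW}; see the comments in \cite[\S1]{RS20}.

In this paper we prove (1) and (2), for arbitrary tangential structures, without any of these tools (Theorems \ref{thm:one} and \ref{thm:two}). Statement (1) follows from a single natural transformation. For (2), the model is the classical formula for the Euler characteristic of a compact domain $\{f\le0\}\subset\RR^N$ as the degree of the $1$-jet
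\[(f,\nabla f)\colon \RR^N\longrightarrow\RR^{N+1}\smallsetminus 0.\]
Let $Z_N$ be the space built from functions on $\RR^N$ together with a grid of hyperplanes transverse to the zero set, the sublevel set being labelled by $X=BO(d)$. Taking the $1$-jet and cutting the sublevel set along the grid define two maps of spectra
\[\Sigma^\infty X_+\xleftarrow{\ j\ }\bZ\xrightarrow{\ \kappa\ }\bA(X).\]
The one substantial step is that $j$ is an equivalence (Proposition \ref{prop:jet}). It holds because a generic grid is transverse and the functions with a given $1$-jet form a convex set. Thus $\bZ$ is a suspension spectrum, and we can read off $\kappa=\eta\circ j$ from the case $N=0$. Now a tubular neighborhood of a cobordism is a sublevel set. On such sublevel sets $j$ is the Pontryagin--Thom map and $\kappa$ is the B\"okstedt--Madsen map, which proves (2).

Several of the ideas have earlier sources. Cutting along grids to map into the iterated $S_\bullet$-construction, and the use of Sard's theorem to contract the complex of grids, are due to B\"okstedt and Madsen \cite{BM}. Reducing the index theorem to a local statement is the strategy of \cite{DWW}, and Ebert \cite{Ebert} treats the analytic index by a map out of a spectrum of manifolds. Codimension zero submanifolds were used to model the unit map by Waldhausen \cite{Wald82}, and related spaces are described by functions in \cite{Kragh,ACGK}. Allowing boundaries, and comparing a disk with its center, come from \cite{RS14}. What is added here is the spectrum $\bZ$: it receives the cobordism category, it maps to $A$-theory, and its homotopy type is elementary to find. Apart from Waldhausen's construction of $\bA(X)$ and basic differential topology, we use triangulations of semialgebraic sets and two standard theorems on homotopy colimits.

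\subsection*{Organization of the paper}
Section 2 describes the cobordism category and the Pontryagin--Thom map in terms of functions. Section 3 fixes models for $A$-theory and its unit. Section 4 constructs $\bZ$ and identifies $\kappa$. The two theorems are proved in Section 5, and Section 6 contains two remarks.

\section{The cobordism category}

All spaces are compactly generated. A spectrum $\mathbf E$ is a sequence of based spaces with maps $E_N\wedge S^1\to E_{N+1}$, where $S^1=[-1,1]/\{\pm1\}$, and $\Omega^{\infty-1}\mathbf E=\hocolim_N\Omega^{N-1}E_N$. We fix a fibration $\theta\colon X\to BO(d)$, with $X$ of the homotopy type of a CW complex. Statements (1) and (2) are the case $\theta=\id$.

\subsection{The nerve}
Let $\calC$ be the category of $d$-dimensional $\theta$-cobordisms between manifolds with boundary, with discrete cuts \cite{Genauer}, \cite[\S2.2, \S6.1]{RS14}. The B\"okstedt--Madsen map is defined on the bisimplicial set $\calN$ of smooth singular simplices in the nerve of $\calC$, so we take $B\calC=|\calN|$. An element of $\calN_{p,q}$ consists of
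\begin{enumerate}
\item real numbers $a_0\le\dots\le a_q$, the \emph{cuts};
\item a smooth family $M=(M_s)_{s\in\Delta^p}$ of compact manifolds, neatly embedded in $[a_0,a_q]\times\RR_+\times\RR^{N-2}$ for some $N\geq 2$, and cylindrical near the hyperplanes $x_1=a_k$ and $x_2=0$;
\item a continuous map $l\colon M\to X$ which lifts the fiberwise Gauss map.
\end{enumerate}
If $a_0=a_q$, this means a family of objects. We require that $|x_i|<1$ on $M$ for $i\ge2$, which does not change the homotopy types of the embedding spaces. The base point is the empty manifold with the cut $0$.

\subsection{Defining functions}
Consider one member $M\subset\RR^N$ of such a family. Attaching infinite cylinders along $x_1=a_0$, $x_1=a_q$ and $x_2=0$ gives a $d$-manifold $M^+\subset\RR^N$ without boundary. We extend $l$ constantly along the cylinders. Call $\eps\in(0,\frac12)$ \emph{small} for $M$ if the open $2\eps$-neighborhood of $M^+$ is tubular, $M^+$ is cylindrical within $3\eps$ of the hyperplanes $x_1=a_k$ and $x_2=0$, and $|x_i|<1-\eps$ on $M$ for $i\ge2$. The small numbers form an interval with infimum $0$, and for a compact family a single number will do.

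Let $\pi$ be the projection of this tubular neighborhood onto $M^+$. Put $g(t)=e^{1+1/t}$ for $t<0$ and $g(t)=0$ for $t\ge0$, so that $g$ is smooth, $g'(t)<0$ for $t<0$, and $g(-1)=1$. Define
\[\rho(x)=\dist(x,M^+)^2+g(x_2)-\eps^2,\qquad W=\{x\in[a_0,a_q]\times\RR^{N-1}:\rho(x)\le0\}.\]
Thus $W$ is a tube around $M$, with a cap over the boundary. It is compact and lies in $[a_0,a_q]\times(-1,1)^{N-1}$.

\begin{lem}\label{lem:tube}
On $W$, the gradient $\nabla\rho$ is nonzero where $\rho=0$, and $\partial_1\rho=0$ where $x_1$ is a cut. There is a deformation retraction of $W$ onto $M$ which preserves each region $a_m\le x_1\le a_n$, $m\le n$.
\end{lem}

\begin{proof}
We have $\nabla\rho(x)=2(x-\pi(x))+g'(x_2)e_2$. Since $M^+$ is cylindrical, $\pi$ preserves $x_1$ within $\eps$ of a cut, and preserves $x_2$ where $x_2\le\eps$. So $\partial_1\rho$ vanishes at the cuts, and the two summands are orthogonal. Both summands vanish only on $M$, where $\rho=-\eps^2$. For the retraction, move $x$ linearly to $\pi(x)$ and then contract the cylinder $x_2\le0$.
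\end{proof}

The label $l\circ\pi$ is defined only near $W$. To deal with this, let $CX=X\times[0,1]/X\times\{1\}$ be the cone, with base $X=X\times\{0\}$. Let $U\subset CX$ be the complement of the cone point and $r\colon U\to X$ the projection. Put
\[V_N=\{\varphi=(f,\lambda): f\colon\RR^N\to(-1,\infty)\text{ smooth},\ \lambda\colon\RR^N\to CX\text{ continuous}\},\]
with the weak $C^\infty$-topology for $f$ and the compact-open topology for $\lambda$. The \emph{suspension} $\Sigma\varphi\in V_{N+1}$ is the pair $(x,y)\mapsto(f(x)+y^2,\lambda(x))$.

\begin{defn}
A pair $(f,\lambda)\in V_N$ \emph{defines} $(M,\eps)$ if $f=\rho$, $\nabla f=\nabla\rho$ and $\lambda=l\circ\pi$ on $W$, and $f>0$ on the rest of $[a_0,a_q]\times\RR^{N-1}$. Let $\calD^N_{p,q}$ be the set of triples $(M,\eps,\varphi)$, where $M\in\calN_{p,q}$ lies in $\RR^N$, and $\eps_s$ and $\varphi_s$ are continuous in $s\in\Delta^p$, with $\eps_s$ small for $M_s$ and $\varphi_s$ defining $(M_s,\eps_s)$.
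\end{defn}

Omitting the first or last cut does not change $M^+$ within $3\eps$ of the remaining slab. Hence $\calD^N$ is a bisimplicial set, in which the operators in the $q$-direction leave $\eps$ and $\varphi$ unchanged. Passing from $\RR^N$ to $\RR^{N+1}$ adds $y^2$ to $\rho$, so suspension gives inclusions $\calD^N\subset\calD^{N+1}$. Let $\calD$ be their union, based at any lift of the base point of $\calN$ to $\calD^2$.

\begin{lem}\label{lem:choices}
The forgetful map $|\calD|\to|\calN|=B\calC$ is a weak equivalence.
\end{lem}

\begin{proof}
Fix $q$. Spheres and disks map into finite subcomplexes. So it suffices to show that a map $K\to\calN_{\bullet,q}$ from a finite simplicial set has a lift, and that any two lifts are homotopic through lifts.

Choose a smooth $\beta\colon\RR\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, and put $b=\beta(\dist(-,M^+)^2/\eps^2)$. The \emph{standard} pair $(b\rho+1-b,\ [l\circ\pi,1-b])$ defines $(M,\eps)$ and varies continuously with $M$ and $\eps$. This gives a lift, for $N$ large and $\eps$ a small constant.

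Any lift can be deformed to the standard one with the same $\eps$. For $f$ we use linear interpolation. The union of the sets $W$ in $|K|\times\RR^N$ is a bundle of compact manifolds with corners, so its inclusion is a cofibration. As $CX$ is contractible, any two choices of $\lambda$ are homotopic relative to this union. Finally, two standard lifts are joined by interpolating $\eps$.
\end{proof}

\subsection{The Pontryagin--Thom map}
We use a model for $\Sigma^\infty X_+$ that is made of $1$-jets. Put
\[J_N=\{(z,u,e)\in(-1,\infty)\times\RR^N\times CX:\ z>0,\text{ or }e\in U\text{ and }(z,u)\ne0\},\]
and $T_N=J_N/\{z\ge0\}$. The formula $((z,u,e),y)\mapsto(z+y^2,(u,2y),e)$ makes these spaces into a spectrum $\bT$. The map $x\mapsto(-\frac14,x)\in T_0$ extends to a map of spectra $\iota\colon\Sigma^\infty X_+\to\bT$.

\begin{lem}\label{lem:T}
The maps $J_N\to T_N$ and $\iota_N\colon X_+\wedge S^N\to T_N$ are homotopy equivalences. A homotopy inverse of $\iota_N$ is $(z,u,e)\mapsto(r(e),u/|z|)$, with $S^N=\RR^N\cup\{\infty\}$.
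\end{lem}

\begin{proof}
The subspace $\{z\ge0\}$ is contractible, as one sees by first increasing $z$. It is attached along $\{z=0\}$, which has a collar in $\{z\le0\}$. This proves the first claim. The pair $(\{z\le0\},\{z=0\})$ deforms, by $r$ and by radial projection in $(z,u)$, onto the set of points $(|y|^2-\frac14,2y,x)$ with $|y|\le\frac12$ and $x\in X$, and its boundary. This parametrization is the formula for $\iota_N$. Composing it with the proposed inverse gives a standard collapse of $S^N$ onto itself.
\end{proof}

Consider a point of $|\calD^N|$ with simplex coordinates $s\in\Delta^p$ and $t\in\Delta^q$. For $v'\in[-1,1]^{N-1}$ put $v=(\sum t_ka_k,v')$, and send $v'$ to
\begin{equation}\label{eq:PT}
\bigl(\rho_s(v),\nabla\rho_s(v),l(\pi_s(v))\bigr)\in T_N
\end{equation}
if $v\in W_s$, and to the base point otherwise. These maps $|\calD^N|\to\Omega^{N-1}T_N$ are compatible as $N$ grows, and they define
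\[\tilde\alpha\colon B\calC\simeq|\calD|\longrightarrow\Omega^{\infty-1}\bT\simeq\Omega^{\infty-1}\Sigma^\infty X_+ .\]

This is the Pontryagin--Thom map of \cite{Genauer} and \cite[\S2.2]{RS14}, with explicit choices of tubes. Indeed, that map collapses the half-space $v_2\ge0$ onto the Thom space of the normal bundle of $M$, and then passes to the cofiber of $\Sigma^{-1}\mto(d-1)\to\mto(d)$, or of its $\theta$-analogue. The cofiber is identified with $\Sigma^\infty X_+$ by adding the tangent bundle, the boundary term being pushed to infinity along the outward normal $-e_2$. (The outward direction is the one that gives a disk degree $+1$.) Under the equivalence of Lemma \ref{lem:T}, formula \eqref{eq:PT} becomes
\[v\longmapsto\Bigl(l(\pi(v)),\ \frac{2(v-\pi(v))+g'(v_2)e_2}{|\rho(v)|}\Bigr).\]
For $v_2\ge0$ this is the collapse onto the $\eps$-tube, and for $v_2\le0$ it is the push along $-e_2$. The model $\bT$ lets us use round tubes for all $N$ at once.

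\section{$A$-theory and the unit map}

\subsection{The thick model}
Let $\calR(X,\Delta^p)$ be the Waldhausen category of retractive spaces over $X\times\Delta^p$ which fiber over $\Delta^p$ with homotopy finite fibers. Its weak equivalences are the homotopy equivalences. It is simplicial in $p$ by pullback, with the set-theoretic conventions of \cite[\S3.2]{RS14}. The category $\calR(X)=\calR(X,\Delta^0)$ is the one that defines $A(X)$. Let $\bA(X)$ be the spectrum with terms
\[A_N=\bigl|(p,q_1,\dots,q_N)\mapsto wS_{q_1}\cdots S_{q_N}\calR(X,\Delta^p)\bigr|,\]
whose structure maps come from $S_1=\id$ in the last variable.

For a pair $E'\subset E$ of spaces over $X\times\Delta^p$, we write
\[[E,E']=E\cup_{E'}(X\times\Delta^p).\]
This is an object of $\calR(X,\Delta^p)$ if $(E,E')$ is a trivial bundle over $\Delta^p$ whose fiber is a CW pair homotopy equivalent to a finite one. (A pushout of fibrations along a fiberwise cofibration is a fibration \cite[p.~383]{Kieboom}.)

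For $Y\in\calR(X,\Delta^p)$ put $\tot Y=Y\cup_{X\times\Delta^p}X$. The maps $Y_s\to Y\to\tot Y$ are homotopy equivalences for every fiber $Y_s$, so $\tot$ is an exact functor to $\calR(X)$. For a simplicial set $B$, let $\simp(B)$ be its category of simplices, and identify $|\simp(B)|\simeq|B|$ as usual.

\begin{lem}\label{lem:tot}
The inclusion of the part $p=0$ into $A_N$ is a weak equivalence for every $N$. Under this equivalence, the map $|B|\to A_0$ given by a simplicial map $\sigma\mapsto Y_\sigma\in\calR(X,\Delta^p)$ corresponds to the functor
\[\simp(B)\to w\calR(X),\qquad\sigma\mapsto\tot Y_\sigma.\]
\end{lem}

\begin{proof}
Let $\calW$ be the category of pairs $(p,Y)$ with $Y\in\calR(X,\Delta^p)$. A morphism $(p,Y)\to(p',Y')$ is a monotone map $\mu\colon[p]\to[p']$ with a weak equivalence $Y\to\mu^*Y'$. By Thomason's theorem \cite[Theorem 1.2]{Thomason}, the nerve of a Grothendieck construction is naturally equivalent to the homotopy colimit of the nerves. Hence $|\calW|\simeq A_0$, and the given map corresponds to the functor $\sigma\mapsto(p,Y_\sigma)$.

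The functor $\tot\colon\calW\to w\calR(X)$ is a retraction. The maps $Y\to\tot Y\times\Delta^p$ are morphisms $(p,Y)\to(0,\tot Y)$, natural in $(p,Y)$. So $\tot$ is a homotopy inverse of the inclusion. The same argument applies in each degree of the iterated $S_\bullet$-construction.
\end{proof}

Thus $\bA(X)$ is a model for Waldhausen's spectrum. In particular $A_1\to\Omega^{\infty-1}\bA(X)$ is a weak equivalence \cite[Proposition 1.5.3]{Wald85}, and $A(X)\simeq\Omega A_1$.

\subsection{The unit map}\label{sec:unit}
The unit $\eta\colon\Sigma^\infty X_+\to\bA(X)$ is defined as the map $\Sigma^\infty S^0\to\bA(*)$ given by the object $S^0$, smashed with $X_+$ and followed by assembly. A singular simplex $\Delta^p\to X$ makes $\Delta^p$ a space over $X\times\Delta^p$, and so gives an object $[\Delta^p,\varnothing]$. We obtain a map
\[\nu\colon\Sigma^\infty|\sing X|_+\to\bA(X),\]
which is natural in the space $X$ and is the unit for $X=*$. Assembly commutes with natural transformations \cite{WW}, and for the source of $\nu$ it is the canonical equivalence. Therefore $\nu$ represents $\eta$.

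\section{The spectrum of sublevel sets}

This section makes no reference to cobordisms. For $\varphi=(f,\lambda)\in V_N$ and $v\in\RR^N$, we write $\jet_v\varphi=(f(v),\nabla f(v),\lambda(v))$.

\subsection{Grids}
A \emph{grid} $G$ in $\RR^N$ consists of sequences of cuts $G_i=(a^i_0\le\dots\le a^i_{q_i})$, for $1\le i\le N$. Grids form an $N$-simplicial set $\Gamma$, namely the $N$-fold external product of the nerve of $(\RR,\le)$. Let $\square(G)=\prod_i[a^i_0,a^i_{q_i}]$. A \emph{cell} of $G$ is a product of intervals $[a^i_m,a^i_n]$ with $m\le n$.

\begin{defn}
A point $x\in\RR^N$ is \emph{$G$-regular} for $(f,\lambda)$ if one of the following holds:
\begin{enumerate}
\item $f(x)>0$;
\item $f(x)<0$ and $\lambda(x)\in U$;
\item $\lambda(x)\in U$, and $\partial_if(x)\ne0$ for some $i$ with $x_i\notin G_i$.
\end{enumerate}
Let $O_G\subset V_N$ be the set of pairs for which every point of $\square(G)$ is $G$-regular. Let $O^+_G\subset O_G$ be the set of pairs with $f>0$ on $\square(G)$.
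\end{defn}

In other words, the zero set of $f$ is transverse to the grid, and the sublevel set is labelled by $U$. Regularity is an open condition on $(\varphi,x)$. It persists when cuts are omitted, and it implies $\jet_x\varphi\in J_N$. Let $|O|$ be the realization of the $(N+1)$-simplicial set $\coprod_G\sing O_G$, define $|O^+|$ likewise, and put
\[Z_N=|O|/|O^+|.\]

Suppose that $\varphi\in O_G$. Then $\Sigma\varphi\in O_{G'}$, where $G'$ is $G$ together with the cuts $-1<1$ in the new direction. Indeed, a zero $(x,y)$ of $f(x)+y^2$ has $|y|<1$; it is regular by the $y$-derivative if $y\ne0$, and by the regularity of $x$ if $y=0$. Moreover $f(x)+y^2>0$ for $y=\pm1$. The edge $(-1<1)$ therefore gives maps $Z_N\wedge S^1\to Z_{N+1}$, and we obtain a spectrum $\bZ$.

\subsection{The jet map}
A point of $|O|$ determines a pair $\varphi\in O_G$ and simplex coordinates $t^i\in\Delta^{q_i}$. Let $\bar v\in\square(G)$ be the barycenter, with coordinates $\bar v_i=\sum_kt^i_ka^i_k$. Sending the point to $\jet_{\bar v}\varphi$ defines $|O|\to J_N$, and induces a map of spectra
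\[j\colon\bZ\to\bT.\]

We need the following form of the Seifert--van Kampen theorem \cite[Theorem A.3.1]{Lurie}. \emph{Let $G\mapsto F_G$ be a functor from a small category to the open subsets of a space $F$. Suppose that for each $y\in F$ the full subcategory of those $G$ with $y\in F_G$ is weakly contractible. Then $\hocolim_G\sing F_G\to\sing F$ is a weak equivalence.}

\begin{prop}\label{prop:jet}
The map $j\colon Z_N\to T_N$ is a weak equivalence for every $N$.
\end{prop}

\begin{proof}
Each $O^+_G$ is the product of a convex set with $\map(\RR^N,CX)$, so $|O^+|\simeq|\Gamma|$ is contractible. By Lemma \ref{lem:T}, it suffices to show that $|O|\to J_N$ is a weak equivalence.

Let $\square(G,v)$ be the smallest box with axis-parallel sides containing $\square(G)$ and $v$. Define
\begin{align*}
F&=\{(\varphi,v)\in V_N\times\RR^N:\jet_v\varphi\in J_N\},\\
F_G&=\{(\varphi,v):\text{every point of $\square(G,v)$ is $G$-regular for }\varphi\}.
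\end{align*}
Each $F_G$ is open in $F$, and it grows when cuts are omitted. Consider the square
\[\xymatrix{
\hocolim_G F_G\ar[r]\ar[d] & F\ar[d]^{\jet}\\
|O|\ar[r] & J_N .}\]
It commutes up to homotopy, by moving $v$ linearly to $\bar v$ inside $\square(G,v)$. We show that the three arrows other than the bottom one are weak equivalences.

\emph{The left arrow.} Moving $v$ linearly to a fixed point of $\square(G)$ only shrinks $\square(G,v)$. Hence each $F_G\to O_G$ is a homotopy equivalence.

\emph{The right arrow.} A section sends $(z,u,e)$ to the point with $v=0$, $\lambda\equiv e$ and $f(x)=(1+z)\exp(\langle u,x\rangle/(1+z))-1$. We deform $F$ onto this section without changing the jet. First translate $v$ to the origin, together with $\varphi$. Then interpolate $f$ linearly, and replace $\lambda(x)$ by $\lambda(tx)$ as $t$ decreases to $0$.

\emph{The top arrow.} Fix $(\varphi,v)\in F$, and let $\Gamma'\subset\Gamma$ consist of the grids $G$ with $(\varphi,v)\in F_G$. By the theorem just quoted, we must show that $|\Gamma'|$ is weakly contractible. For $c\in\RR^N$, let $G\cup c$ be the grid obtained by adding $c_i$ to each $G_i$.

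We claim that, for almost all $c$, every $G$-regular point is $(G\cup c)$-regular. Only zeros of $f$ matter. Choose disjoint sets of indices $I$ and $I'$, and a cut $a^i\in G_i$ for each $i\in I$. The $G$-regular zeros of $f$ with $x_i=a^i$ for $i\in I$ form a smooth manifold. By Sard's theorem, for almost all $c$, the point $(c_i)_{i\in I'}$ is a regular value of its projection to $\RR^{I'}$, for all of the finitely many choices. Now let $x$ be a $G$-regular zero. Take $I=\{i:x_i\in G_i\}$ and $I'=\{i\notin I:x_i=c_i\}$. Then $df$ and the $dx_i$, $i\in I\cup I'$, are linearly independent at $x$. So $\partial_if(x)\neq0$ for some $i\notin I\cup I'$, which proves the claim.

If $G\in\Gamma'$ and $c$ is close to $v$, then all points of $\square(G\cup c,v)$ are $G$-regular, by openness and compactness. So for finitely many $G\in\Gamma'$ there is a single $c$ such that all the grids $G\cup c$ lie in $\Gamma'$. The same reasoning with no cuts at all shows that $\Gamma'$ is nonempty. A compact subset of $|\Gamma'|$ lies in finitely many products of simplices, and so it contracts linearly to the vertex $c$.
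\end{proof}

\subsection{The map to $A$-theory}
For a singular simplex $s\mapsto(f_s,\lambda_s)$ of $O_G$, put
\[\widehat W=\{(s,x,y)\in\Delta^p\times\square(G)\times\RR^\infty: f_s(x)+|y|^2\le0\}.\]
This is a space over $X\times\Delta^p$ by $(s,x,y)\mapsto(r\lambda_s(x),s)$. It is a thickening of the family of sublevel sets, chosen so that suspension does not change it as a subset of $\Delta^p\times\RR^\infty$.

\begin{lem}\label{lem:bundle}
The map $\widehat W\to\Delta^p$ is a trivial bundle. Its fiber is a CW complex in which the parts over the cells of $G$ are subcomplexes, independent of $s$. The fiber deformation retracts onto a finite subcomplex, preserving these parts.
\end{lem}

\begin{proof}
Let $f$ be one of the $f_s$, and let $H$ be its zero set in $\square(G)$. Patching together the fields $\pm\partial_i$ provided by regularity, we get a compactly supported vector field $\xi$, tangent to all the hyperplanes of the grid, with $df(\xi)>0$ on $H$. Its flow preserves the cells and gives a bicollar $H\times[-\delta,\delta]$ in $\square(G)$. If $f'$ is $C^1$-close to $f$, then $f'$ has exactly one zero on each flow segment, and it has the sign of $f$ outside the bicollar. Reparametrize each segment piecewise linearly so that $0$ goes to this zero. We obtain a cell-preserving homeomorphism of $\square(G)$, continuous in $f'$, which carries $(\{f\le0\},H)$ to the corresponding pair for $f'$.

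So the sublevel sets, with their zero sets and cells, form a bundle over $\Delta^p$, necessarily trivial. We may also take $f'$ to be a polynomial. A compact semialgebraic set can be triangulated compatibly with finitely many semialgebraic subsets \cite[Theorem 9.2.1]{BCR}. Hence the fiber is a finite polyhedron $P$, with $H$ and the parts in the cells as subcomplexes.

Finally, dividing $y$ by $\sqrt{-f_s(x)}$ identifies $\widehat W$ with the product of $\Delta^p$ and $(P\times D^\infty)\cup_{H\times D^\infty}H$. The latter retracts onto $P$ by shrinking $y$.
\end{proof}

To a cell $R=\prod_i[a^i_{m_i},a^i_{n_i}]$ we assign the retractive space
\[[\widehat W|_R,\ \widehat W|_{R'}]\in\calR(X,\Delta^p),\qquad R'=\{x\in R: x_i=a^i_{m_i}\text{ for some }i\}.\]
It is the zero object if $m_i=n_i$ for some $i$. Dividing $R$ at a cut gives a cofiber sequence. By Lemma \ref{lem:bundle}, all inclusions between unions of cells induce cofibrations. So these spaces form an object of $S_{q_1}\cdots S_{q_N}\calR(X,\Delta^p)$. The construction commutes with all simplicial operators and sends $|O^+|$ to the base point. Since suspension does not change $\widehat W$, it defines a map of spectra
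\[\kappa\colon\bZ\to\bA(X).\]

\begin{prop}\label{prop:local}
In the stable homotopy category, $\kappa=\eta\circ\iota^{-1}\circ j$.
\end{prop}

\begin{proof}
The points $(-\frac14,x)\in V_0$ define a map $\zeta\colon\Sigma^\infty|\sing X|_+\to\bZ$ with $j\zeta=\iota$, where we identify $|\sing X|\simeq X$. By Lemma \ref{lem:T} and Proposition \ref{prop:jet}, $\zeta$ is an equivalence. It remains to show that $\kappa\zeta=\eta$, which can be checked in level $0$. There $\kappa\zeta$ sends a singular simplex to $[\Delta^p\times D^\infty,\varnothing]$, where $D^\infty$ is the disk of radius $\frac12$. The inclusion of the center is a natural weak equivalence from $[\Delta^p,\varnothing]$. Hence $\kappa\zeta\simeq\nu$, and $\nu$ represents $\eta$ by \S\ref{sec:unit}.
\end{proof}

\section{The B\"okstedt--Madsen map}

\subsection{Definition of the map}
For $M\in\calN_{p,q}$, let $M[m,n]$ be the part of the family with $a_m\le x_1\le a_n$. It lies over $X\times\Delta^p$ by means of $l$. The retractive spaces $[M[m,n],M[m,m]]$ form an object of $S_q\calR(X,\Delta^p)$, and this defines
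\[\tilde\tau\colon B\calC\to A_1 .\]
Looping gives the map $\Omega B\calC\to A(X)$ of \cite[\S5.1]{RS14}, which restricts to $\tau$ on cobordisms between closed manifolds. We keep the names $\tilde\tau$ and $\tilde\alpha$ for the looped maps.

\subsection{Comparison with the $A$-theory characteristic}
Let $M$ be a compact smooth $d$-manifold, possibly with boundary. Let $B_M\subset\calN_{\bullet,1}$ be the simplicial set of morphisms $(\varnothing,0)\to(\varnothing,1)$ diffeomorphic to $M$. For $\theta=\id$ it is a model for $B\Diff(M)$. Going along such a morphism and returning along the empty one defines $i_M\colon|B_M|\to\Omega B\calC$.

Let $E_\sigma\to\Delta^p$ be the bundle given by a simplex $\sigma$ of $B_M$. The parametrized $A$-theory Euler characteristic \cite{DWW}, \cite[\S4]{RS14} is the point of $\holim_\sigma A(E_\sigma)$ determined by the functors
\[\simp(B_M)/\sigma\to w\calR(E_\sigma),\qquad(\sigma'\to\sigma)\mapsto E_\sigma\sqcup E_{\sigma'}.\]
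Pushing it forward along the maps $l\colon E_\sigma\to X$ gives a point
\[\chi^{DWW}_M\in\holim_\sigma A(X)=\map(|\simp(B_M)|,A(X)).\]

\begin{thm}\label{thm:one}
The maps $\tilde\tau\circ i_M$ and $\chi^{DWW}_M$ from $|B_M|$ to $A(X)$ agree in the homotopy category.
\end{thm}

\begin{proof}
By its definition, $\chi^{DWW}_M$ is the functor $\sigma\mapsto X\sqcup E_\sigma$ followed by the canonical map $|w\calR(X)|\to A(X)$. The map $\tilde\tau$ sends empty cobordisms to the base point. So $\tilde\tau\circ i_M$ is the simplicial map $\sigma\mapsto[E_\sigma,\varnothing]$ followed by $A_0\to\Omega A_1$. Since $\tot[E_\sigma,\varnothing]=X\sqcup E_\sigma$, the two agree by Lemma \ref{lem:tot}.
\end{proof}

\subsection{Comparison with the unit map}

\begin{thm}\label{thm:two}
The following diagram commutes in the homotopy category of based spaces, and it does so already before looping:
\[\xymatrix{
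\Omega B\calC\ar[rr]^{\tilde\alpha}\ar[dr]_{\tilde\tau} && Q(X_+)\ar[dl]^{\eta}\\
& A(X). &}\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:choices} we may replace $B\calC$ by $|\calD|$. Given a simplex $(M,\eps,\varphi)$ of $\calD^N$, let $G$ be the grid with cuts $a_0\le\dots\le a_q$ in the first direction and $-1<1$ in each of the others. By Lemma \ref{lem:tube}, $\varphi$ is a simplex of $O_G$. Also $f>0$ on the walls $x_i=\pm1$ of $\square(G)$, for $i\ge2$. We obtain based maps $|\calD^N|\to\Omega^{N-1}Z_N$. They commute with suspension, and so define
\[\psi\colon|\calD|\to\Omega^{\infty-1}\bZ.\]

The composite $j\psi$ is given by formula \eqref{eq:PT}. Thus $\iota^{-1}j\psi=\tilde\alpha$.

The composite $\kappa\psi$ is a map $|\calD|\to A_1$ followed by $A_1\to\Omega^{\infty-1}\bA(X)$. This map is defined like $\tilde\tau$, with $M$ replaced by its neighborhood $\widehat W$, which does not depend on $N$. The inclusion $M\subset\widehat W$ is a map over $X\times\Delta^p$. By Lemma \ref{lem:tube}, it is a homotopy equivalence on each part $a_m\le x_1\le a_n$. It is therefore a bisimplicial natural weak equivalence, and gives a based homotopy $\tilde\tau\simeq\kappa\psi$.

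Proposition \ref{prop:local} now yields $\tilde\tau\simeq\kappa\psi\simeq\eta\,\iota^{-1}j\psi=\eta\,\tilde\alpha$.
\end{proof}

For a cobordism between closed manifolds, lying in $x_2>0$, the cap is absent. The map $\tilde\alpha$ is then the usual collapse into $\mto(d)$ followed by the addition of the tautological bundle. This gives the factorization expected in \cite{BM}.

\begin{cor}
The map $\tau$ is homotopic to the composite
\[\Omega B\cob\longrightarrow\Omega^\infty\mto(d)\longrightarrow Q(BO(d)_+)\xrightarrow{\ \eta\ }A(BO(d)).\]
\end{cor}

\section{Concluding remarks}

\subsection{The role of Genauer's theorem}
Genauer \cite{Genauer} proved that $\tilde\alpha$ is a weak equivalence. Given this, Theorem \ref{thm:two} can be read, as in \cite{RS14}, as identifying $\tilde\tau$ with the unit map. In particular $\tilde\tau$ is an infinite loop map for the structure transported along $\tilde\alpha$. By Proposition \ref{prop:jet}, Genauer's theorem is equivalent to the assertion that $\psi$ is a weak equivalence. We neither prove nor use this assertion: the argument above needs only the existence of $\psi$.

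\subsection{The index theorem}
The composite $\tilde\alpha\circ i_M$ is the Becker--Gottlieb transfer followed by $l$. So Theorems \ref{thm:one} and \ref{thm:two} together give the formula $\chi^{DWW}_M\simeq\eta\circ\mathrm{tr}$ in $A(X)$ recalled in the introduction. We have not treated the refinement of \cite{RS17}, in which the comparison is made between bivariant theories.

\end{document}
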